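\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\ee}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{On Lipschitz and Optimal H\"older Equicontinuity of the Integrated Density of States on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
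We bound the density of states of $H_\lambda=H_0+\lambda V$ on $\Z^d$ uniformly in $\lambda$, for i.i.d.\ potentials with a bounded density. Let $H_0$ be bounded and translation invariant, and let the potential be centered with $q\ge2$ moments. We prove H\"older continuity of the integrated density of states at regular energies with every exponent below $q/(q+1)$. For the Laplacian and rapidly decaying densities we prove the conjectured Lipschitz bound, at all energies if $d\geq3$ and away from the critical energies if $d\le2$. Examples show that $q/(q+1)$ cannot be exceeded and that the Lipschitz bound fails for general $H_0$.
\end{abstract}

\section{Introduction}

Let
\[
H_\lambda=H_0+\lambda V,\qquad \lambda\ge0,
\]
act on $\ell^2(\Z^d)$. Two assumptions are in force throughout.
\begin{enumerate}
\item $H_0$ is the Fourier multiplier with a bounded measurable symbol $\ee:\T^d\to\R$.
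\item $V$ is multiplication by independent random variables $\omega_x$, $x\in\Z^d$, with a common bounded density $\rho$.
\end{enumerate}
The main example is the Anderson model, where $H_0=\Delta$ has the symbol $2\sum_j\cos k_j$.

\begin{definition}
The \textbf{density of states measure} is $N_\lambda(B)=\E\langle\delta_0,1_B(H_\lambda)\delta_0\rangle$. An energy $E$ is a \textbf{regular point} if $N_0([E-\delta,E+\delta])\le\Gamma\delta$ for some $\Gamma$ and all $\delta\geq0$.
\end{definition}

The problem is to find the exponents $\beta$ for which
\begin{equation}\label{goal}
N_\lambda([E-\delta,E+\delta])\le C\delta^\beta\qquad\text{for all }\lambda,\delta\ge0 .
\end{equation}
Averaging over a single site (see e.g.\ \cite{CGK}) gives, for every interval $I$,
\begin{equation}\label{wegner}
\int_\R\|1_I(H_\lambda)\delta_x\|^2\,d\omega_x\le\frac{|I|}\lambda,\qquad\text{and hence}\qquad N_\lambda(I)\le\frac{\|\rho\|_\infty}{\lambda}|I| .
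\end{equation}
This is Wegner's estimate \cite{Weg}. Its constant diverges as $\lambda\downarrow0$. The conjecture, cf.\ \cite{Sch,FHa}, is that \eqref{goal} nevertheless holds with $\beta=1$. This is known for Cauchy potentials \cite{Llo}, and there are corresponding results on the Bethe lattice \cite{AK}.

Schenker \cite{Sch} proved \eqref{goal} for $\beta<1/2$ when all moments exist. Fischer and Hasler \cite{FHa} obtained $\beta=1/2$ with two moments. For centered potentials they obtained $\beta=4/7$ with four moments and $\beta<2n/(3n+1)$ with $2n\geq 6$ moments, hence every $\beta<2/3$ with all moments. The value $2/3$ is where a bound of order $\lambda^2$, valid for $\delta\lesssim\lambda^2$, meets \eqref{wegner}. For the Gaussian Anderson model, the local law of Black, Drogin and Hern\'andez \cite{BDHb} reaches scales $\lambda^{2+\kappa}$ for some $\kappa>0$, which corresponds to the exponent $(2+\kappa)/(3+\kappa)$. In $d=1$, Hart and Vir\'ag \cite{HV} proved H\"older continuity with exponent $1-c\lambda$. A second preprint of Fischer and Hasler \cite{FHb} concerns Lipschitz equicontinuity. Its text was not available to us, so we cannot say how far it overlaps with Section \ref{sec:lip}.

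We prove the following.

\smallskip\noindent
$\bullet$ Let $E$ be a regular point, $\E\omega_0=0$ and $\E|\omega_0|^q<\infty$ for some $q\ge2$. Then \eqref{goal} holds for every
\[
\beta<\frac q{q+1}
\]
(Theorem \ref{thm:holder}). Under the hypotheses of the main theorem of \cite{FHa}, this replaces $2n/(3n+1)$ by $2n/(2n+1)$. With all moments it gives every $\beta<1$.

\smallskip\noindent
$\bullet$ Let $H_0=\Delta$, and assume
\begin{equation}\label{decay}
\sup_t\,(1+|t|)^m\rho(t)<\infty\qquad\text{for all }m ,
\end{equation}
as is the case for uniform and Gaussian potentials. Then \eqref{goal} holds with $\beta=1$, for $E\neq\pm2$ if $d=1$, for $E\ne0,\pm4$ if $d=2$, and uniformly in $E\in\R$ if $d\ge3$ (Theorem \ref{thm:anderson}). Theorem \ref{thm:lip} gives the same bound for every $H_0$ satisfying a dispersive condition.

\smallskip\noindent
$\bullet$ In the generality of the first result no $\beta>q/(q+1)$ is possible. Moreover, $\beta=1$ can fail at a regular point even for bounded centered potentials (Theorem \ref{thm:counter}). So the conjecture needs some condition on $H_0$ beyond regularity of $E$.

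\smallskip
We do not decide the endpoint $\beta=q/(q+1)$. The only regular points of $\Delta$ at which we do not reach $\beta=1$ are $E=\pm4$ in $d=2$, where the first result still applies.

The main new tool is Theorem \ref{thm:avg}, a spectral averaging estimate that uses many sites at once. Let $P$ project onto the energies of $H_0$ within $\eps$ of $E$. The theorem bounds the density of states in the range of $P$ by $\lambda^{-1}$ times the norm of $P\xi P$, where $\xi$ is a potential of random signs. This norm is about $\sqrt\eps$, and we can take $\eps$ of order $\lambda^2$.

The proof is a positive commutator argument of Putnam--Kato type \cite{Kat} on the probability space. For one coupling constant this approach goes back to Howland \cite{How}, see also \cite{CHM,KS}, and Voiculescu \cite{Voi} used such commutators in free probability. What we add is a matrix valued conjugate operator, and a way to make it bounded without losing positivity. The splitting according to the spectrum of $H_0$ is as in \cite{CHK,FHa}. Random matrix bounds were used to localize eigenfunctions near the energy shell in \cite{SSW,BDHa}. To avoid logarithms we rely on \cite{BBvH,BvH}.

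Section \ref{sec:finite} states the averaging estimate and relates it to $N_\lambda$. Sections \ref{sec:holder}, \ref{sec:lip} and \ref{sec:counter} contain the three results. The averaging estimate is proved in Section \ref{sec:avg}, and the appendices collect auxiliary bounds.

We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $ww^*=\langle w,\cdot\rangle w$. For a function $b$ of $H_0$ we put $b(x)=\langle\delta_x,b\,\delta_0\rangle$ and $\av b=b(0)$. Constants $C,c$ do not depend on $\lambda$, $\delta$ or the volume.

\section{Finite Volume Estimates}\label{sec:finite}

Fix a bounded Borel set $F\subset\R$ of positive measure with $\inf_F\rho>0$, and let $\rho_F=\rho1_F/\int_F\rho$. Fix an even Schwartz probability density $\zeta$ such that $\hat\zeta(p)=\int e^{ipt}\zeta(t)dt$ is supported in $[-1,1]$. Define
\[
h=\frac{\zeta*\sqrt{\rho_F}}{\sqrt{\rho_F}}\ \text{ on }F,\qquad h=0\ \text{ off }F,\qquad \bar h=\E h(\omega_0).
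\]
Then $h$ is bounded and nonnegative, and $\bar h>0$. From now on $\lambda,\delta>0$, $I=[E-\delta,E+\delta]$ and $\Pi=1_I(H_\lambda)$.

\begin{theorem}\label{thm:avg}
Let $\Lambda\subset\Z^d$ be finite and let $w_x$, $x\in\Lambda$, be vectors in a Hilbert space. Fix $\omega_x$ arbitrarily for $x\notin\Lambda$, and let
\[
\mathcal A=\E_\Lambda\Big\|\sum_{x\in\Lambda}h(\omega_x)\,\Pi\delta_x\otimes w_x\Big\|^2,
\]
where $\E_\Lambda$ averages over the sites in $\Lambda$. The following bounds hold with $C$ depending only on $\zeta$.
\begin{enumerate}
\item[(a)] Let $\Theta^2=\E\|\sum_{x\in\Lambda}\xi_xw_xw_x^*\|^2$, where the $\xi_x$ are independent uniform signs. Then
\[
\mathcal A\le C|\Lambda|\,\Theta\,\delta/\lambda .
\]
\item[(b)] Suppose $\sum_xw_xw_x^*\le1$ and $\|w_x\|^2\le\nu$. Then for $\lambda,\delta,c\in(0,1]$,
\[
\mathcal A\le C|\Lambda|\big(c\,\delta/\lambda+\delta^{-4}c^{-1}e^{-c^2/12\nu}\big).
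\]
\end{enumerate}
\end{theorem}

Part (a) holds on all scales $\delta$. Part (b) has an additive error, but it avoids the logarithm of the volume that $\Theta$ may contain.

Let $E$ be a regular point and $0<\eps\le\eps'<1/2$. Put
\[
P=1_{[E-\eps,E+\eps]}(H_0),\qquad P'=1_{[E-\eps',E+\eps']}(H_0),\qquad D=(H_0-E)(1-P)+\eps P .
\]
For $|s|\le\eps/2$ we have $|D-s|\ge\frac12\max(|H_0-E|,\eps)$. A dyadic decomposition, cf.\ \cite[Appendix B]{FHa}, then gives
\begin{equation}\label{int}
\av P\le C\eps,\qquad \av{|D-s|^{-1}}\le C|\ln\eps|,\qquad\av{(D-s)^{-2}}\le C/\eps .
\end{equation}
Let $\Lambda$ be a cube of side $L$, and put $V_\Lambda=V1_\Lambda$ and $Z=P'(h(V)-\bar h)1_\Lambda P'$. We apply Theorem \ref{thm:avg} to the complex conjugates $w_x=\overline{P\delta_x}$. Then $\langle w_x,w_y\rangle=\langle\delta_y,P\delta_x\rangle$, so that
\begin{equation}\label{Adef}
\E\mathcal A=\E\|Ph(V)1_\Lambda\Pi\|_2^2\le C\eps|\Lambda|,\qquad \Theta^2=\E\|P\xi1_\Lambda P\|^2 .
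\end{equation}

\begin{proposition}\label{prop:red}
There are $c_0,C>0$, depending only on $\|h\|_\infty$ and a lower bound for $\bar h$, such that the following holds for $\delta\le c_0\eps$. Suppose that on an event $\mathcal G$ the inequalities
\begin{equation}\label{three}
\|\psi\|\le\frac2\eps\|(D+\lambda V_\Lambda)\psi\|,\qquad\|Z\psi\|\le c_0\|\psi\|,\qquad\|\lambda V\psi\|\le c_0\eps'\|\psi\|
\end{equation}
hold for all $\psi$ in a subspace of $\ell^2(\Lambda)$ of codimension at most $n_\omega$. Then
\begin{equation}\label{red}
|\Lambda|N_\lambda(I)\le C\,\E\mathcal A+C\eps^{-2}\,\E\|[H_0,1_\Lambda]\Pi\|_2^2+2\,\E n_\omega+2\,\E\big[1_{\mathcal G^c}\|1_\Lambda\Pi\|_2^2\big].
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi$ satisfy \eqref{three}, and write $\phi=(H_\lambda-E)\psi$. Since $(D+\lambda V_\Lambda)\psi=\phi+(\eps-H_0+E)P\psi$, we have $\|\psi\|\le2\eps^{-1}\|\phi\|+4\|P\psi\|$. Furthermore,
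\begin{align*}
\bar h\|P\psi\|&\le\|Ph(V)\psi\|+\|Z\psi\|+\|h\|_\infty\|(1-P')\psi\|,\\
\|(1-P')\psi\|&\le\|(H_0-E)\psi\|/\eps'\le\eps^{-1}\|\phi\|+c_0\|\psi\| .
\end{align*}
For small $c_0$ these combine to
\[
\|\psi\|^2\le C\|Ph(V)\psi\|^2+C\eps^{-2}\|(H_\lambda-E)\psi\|^2 .
\]
On $\mathcal G$, choose an orthonormal basis $(\varphi_i)$ of $\ell^2(\Z^d)$ such that this applies to all but $n_\omega$ of the vectors $1_\Lambda\Pi\varphi_i$. The remaining vectors have norm at most one. Sum over $i$ and use
\[
\|(H_\lambda-E)1_\Lambda\Pi\|_2\le\delta\|1_\Lambda\Pi\|_2+\|[H_0,1_\Lambda]\Pi\|_2 .
\]
For small $c_0$ the term containing $\delta$ can be absorbed on the left. Finally, $\E\|1_\Lambda\Pi\|_2^2=|\Lambda|N_\lambda(I)$.
\end{proof}

\section{H\"older Estimates}\label{sec:holder}

\begin{theorem}\label{thm:holder}
Let $E$ be a regular point. Assume $\E\omega_0=0$ and $\E|\omega_0|^q<\infty$ for some $q\ge2$. Then for every $0<\beta<q/(q+1)$ there is a constant $C$ such that
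\[
N_\lambda([E-\delta,E+\delta])\le C\delta^\beta\qquad\text{for all }\lambda,\delta\ge0 .
\]
\end{theorem}

\begin{proof}
Fix a small $\gamma>0$ and let $\mu=\max(\lambda,\sqrt\delta)$. By regularity, \eqref{wegner} and $N_\lambda\le1$, we may assume that $\lambda>0$, that $\mu$ is small, and that $\delta\ge\lambda^{q+1}$. Thus $\mu^{q+1}\le\delta\le\mu^2$. Put
\[
\eps=\mu^{2-2\gamma},\qquad\eps'=\mu^{\gamma/2},\qquad M=\mu^{\gamma-1}.
\]

We first condition the single site law on $[-M,M]$. The old and new potentials can be coupled so that they differ at a given site with probability $\Pb(|\omega_0|>M)$. By the finite volume formula for $N_\lambda(I)$ \cite[Proposition 2.3]{FHa} and eigenvalue interlacing, $N_\lambda(I)$ changes by at most $2\Pb(|\omega_0|>M)\le CM^{-q}$. The functions $\rho_F$ and $h$ are unchanged, and $\bar h$ does not decrease. The new mean $m$ satisfies $|m|\le C/M$. The third inequality in \eqref{three} now holds for all $\psi$.

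Let $a=|D|^{-1/2}$ and $X=\lambda a(V-m)1_\Lambda a$. We apply the Bernstein bound \eqref{bern} together with \eqref{int}. For $X$ its parameters satisfy $\sigma^2,R\le C\mu^\gamma|\ln\mu|$, and for $Z$ they satisfy $\sigma^2,R\le C\eps'$. Let $n_\omega$ be the number of eigenvalues of $X$ outside $[-\frac14,\frac14]$ plus the number of eigenvalues of $Z$ outside $[-c_0,c_0]$. Then
\[
\E n_\omega\le4|\Lambda|\exp(-c\mu^{-\gamma/2}).
\]
Suppose that $a^{-1}\psi$ is orthogonal to these eigenvectors of $X$, and $\psi$ to those of $Z$. Then $\|Z\psi\|\le c_0\|\psi\|$. Since $aDa$ is unitary and $\lambda|m|\|a\|^2\le C\mu^\gamma\le\frac14$,
\[
\eps^{-1/2}\|(D+\lambda V_\Lambda)\psi\|\ge\|(aDa+\lambda aV_\Lambda a)a^{-1}\psi\|\ge\tfrac12\|a^{-1}\psi\|\ge\tfrac12\eps^{1/2}\|\psi\| .
\]
So Proposition \ref{prop:red} applies, with $\mathcal G$ the whole probability space.

The kernel of $H_0$ is square summable, so $\|[H_0,1_\Lambda]\|_2^2=o(|\Lambda|)$ as $L\to\infty$. We bound $\E\mathcal A$ both by \eqref{Adef} and by Theorem \ref{thm:avg}(b) with $\nu=C\eps$ and $c=\mu^{1-2\gamma}$. Since $\delta\ge\mu^{q+1}$, the additive error in (b) is smaller than any power of $\mu$. Letting $L\to\infty$, we obtain for the original potential
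\[
N_\lambda(I)\le C\min\big(\mu^{2-2\gamma},\ \mu^{1-2\gamma}\delta/\lambda\big)+C\mu^{q'},\qquad q'=q(1-\gamma).
\]
If $\mu=\sqrt\delta$, this is at most $C\delta^{1-\gamma}$. If $\mu=\lambda\ge\sqrt\delta$, it is at most $C\delta^{1-\gamma}+C\lambda^{q'}$. In the latter case we also use \eqref{wegner} and $\min(\lambda^{q'},\delta/\lambda)\le\delta^{q'/(q'+1)}$. As $\gamma$ is arbitrary, the theorem follows.
\end{proof}

\begin{corollary}
If $E$ is a regular point and $\omega_0$ is centered with all moments finite, then \eqref{goal} holds for every $0<\beta<1$.
\end{corollary}

\section{Lipschitz Estimates}\label{sec:lip}

\begin{definition}\label{def:disp}
$H_0$ is \textbf{dispersive} on an open set $J\subset\R$ if $\ee$ is H\"older continuous and there are $C,\kappa>0$ such that
\begin{enumerate}
\item[(i)] $|\av{(H_0-z)^{-1}}|\le C$ whenever $\operatorname{Re}z\in J$ and $\operatorname{Im}z>0$;
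\item[(ii)] $|\varphi(H_0)(x)|\le C(1+|x|)^{-\kappa}\|\varphi\|_{L^1(\R)}$ for all $x\in\Z^d$ and all bounded Borel functions $\varphi$ vanishing outside $J$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:lip}
Let $H_0$ be dispersive on $J$ and assume \eqref{decay}. For every $r>0$ there is a constant $C$ such that
\[
N_\lambda([E-\delta,E+\delta])\le C\delta\qquad\text{for all }\lambda,\delta\geq0\text{ and all $E$ with }[E-r,E+r]\subset J .
\]
\end{theorem}

It suffices to prove this for small $\lambda>0$ and for $\delta$ below a threshold that may depend on $\lambda$ and $r$. Indeed, that statement with $r/2$ in place of $r$ shows that $N_\lambda$ has a density bounded by $C$ on $[E-r/2,E+r/2]$. The other cases follow from $N_\lambda\le1$, \eqref{wegner} and (ii). Shifting the energy by $\lambda\E\omega_0$, we may also assume $\E\omega_0=0$. By (ii), the constants in \eqref{int} are uniform in $E$.

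Let $\alpha\in(0,1/2)$ be a H\"older exponent of $\ee$. With a large constant $K$, fixed below, we put
\[
\eps=K\lambda^2,\qquad\eps'=\lambda^{1/4},\qquad M=\lambda^{-1/2},\qquad L=\lceil\eps^{-2/\alpha}\rceil .
\]
We call an event \emph{very likely} if its complement has probability $O(\lambda^m)$ for every $m$.

\begin{lemma}\label{lem:norms}
For $K$ large and then $\lambda$ small, the following hold.
\begin{enumerate}
\item[(a)] $\E\|P\xi1_\Lambda P\|^2\le C\eps$.
\item[(b)] For $|s|\le\eps/2$ let $a=|D-s|^{-1/2}$. Uniformly in $s$, it is very likely that
\begin{equation}\label{gap}
\dist\big(0,\spec\big(a(D-s+\lambda V_\Lambda)a\big)\big)\ge c/|\ln\lambda| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If $|b(x)|\le A(1+|x|)^{-\kappa}$ and $\sum_x|b(x)|^2\le A^2/\eps$, then splitting the sum at $|x|=\eps^{-1/(d+\kappa)}$ gives $\sum_x|b(x)|^3\le CA^3\eps^{\kappa'-1}$, where $\kappa'=\kappa/(d+\kappa)$. By (ii) and \eqref{int}, this applies to $P$ with $A=C\eps$, and to $a^21_{[E-r,E+r]}(H_0)$ with $A=C|\ln\eps|$. The remaining part of $a^2$ has a bounded symbol, so its kernel is bounded in $\ell^2\subset\ell^3$. Hence
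\begin{equation}\label{cube}
\sum_x|P(x)|^3\le C\eps^{2+\kappa'},\qquad\sum_x|a^2(x)|^3\le C\eps^{\kappa'-1}|\ln\eps|^3 .
\end{equation}
We use Lemma \ref{lem:free} twice, with $t=(\ln\lambda)^2$.

(a) Take $X_0=0$ and $u_x=\eps^{-1/4}P\delta_x$. Then $\sigma\le C$, $R\le C\sqrt\eps$ and $\tau^4\le C\eps^{\kappa'}$. Since $\|X_{\rm free}\|\le2\sigma$, the bound $\|P\xi1_\Lambda P\|\le C\sqrt\eps$ is very likely. This norm never exceeds one, so (a) follows.

(b) By \eqref{decay}, it is very likely that $|\omega_x|\le M$ on $\Lambda$, and the mean of $\omega_x1_{|\omega_x|\le M}$ is smaller than any power of $\lambda$. We may therefore replace $\omega_x$ by the centered version of this truncation. Denote its variance by $\varsigma^2$. The operator in \eqref{gap} is then
\[
X=U+\sum_{x\in\Lambda}\frac{\omega_x}\varsigma\,u_xu_x^*,\qquad U=\operatorname{sgn}(D-s),\quad u_x=(\lambda\varsigma)^{1/2}a\delta_x .
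\]
The span of the vectors $u_x$ and $Uu_x$ is invariant and has dimension at most $2|\Lambda|$. On its orthogonal complement $X=U$. So Lemma \ref{lem:free} applies. By \eqref{int} and \eqref{cube},
\[
\sigma^2\le C|\ln\lambda|,\qquad R\le C\lambda^{1/2}|\ln\lambda|,\qquad\tau^4\le C\eps^{\kappa'}|\ln\lambda|^3 ,
\]
so the error in that lemma is at most a positive power of $\lambda$. It remains to show $\|X_{\rm free}^{-1}\|\le C|\ln\lambda|$. We use a Fock space factorization in the spirit of \cite{Leh}.

Let $B=(D-s)^{-1}=aUa$ and $\mathcal L=\lambda\varsigma\sum_{x\in\Lambda}\delta_x\delta_x^*\otimes l_x$, with $l_x$ as in Appendix \ref{app:rm}. Then $X_{\rm free}=aTa$ with $T=B^{-1}+\mathcal L+\mathcal L^*$. Every function $b$ of $H_0$ satisfies $\mathcal L^*b\mathcal L=\lambda^2\varsigma^2\av b1_\Lambda$. Therefore
\[
T=T_0-Q,\qquad T_0=(1+\mathcal L^*B)B^{-1}(1+B\mathcal L),\qquad Q=\lambda^2\varsigma^2\av B1_\Lambda .
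\]
As functions of $H_0$ we have $|B-(H_0-E-i\eps)^{-1}|\le C\operatorname{Im}(H_0-E-i\eps)^{-1}$, so $|\av B|\le C$ by (i). Together with \eqref{int} this gives, with constants independent of $K$,
\[
\|B\mathcal L\|^2\le C/K,\qquad\|Q\|\le C\lambda^2,\qquad\|a\mathcal L\|^2\le C\lambda^2|\ln\eps|,\qquad\|a\|^2\le2/\eps .
\]
Fix $K$ so that $\|B\mathcal L\|\le\frac12$ and $\|Q\|\le\eps/16$. Then $\|T_0^{-1}\|\le8/\eps$, and
\[
Y=a^{-1}(1+B\mathcal L)^{-1}a=1-Ua\mathcal L(1+B\mathcal L)^{-1}a
\]
satisfies $\|Y\|^2\le C|\ln\lambda|$. Moreover $a^{-1}T_0^{-1}a^{-1}=YUY^*$ and $\|a^{-1}T_0^{-1}\|\le2\|Y\|\|a\|$. The identity
\[
T^{-1}=T_0^{-1}+T_0^{-1}Q(1-T_0^{-1}Q)^{-1}T_0^{-1}
\]
now yields $\|a^{-1}T^{-1}a^{-1}\|\le2\|Y\|^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Let $\mathcal G_0$ be the event that $|\omega_x|\le M$ on $\Lambda$, that $\|Z\|\le c_0/2$, and that \eqref{gap} holds for all $s\in\lambda\eps\Z\cap[-\eps/2,\eps/2]$. By \eqref{decay}, \eqref{bern} and Lemma \ref{lem:norms}, it is very likely. Let $\mathcal G$ be the event that \eqref{three} holds on all of $\ell^2(\Lambda)$.

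Take a configuration in $\mathcal G_0$ and change one $\omega_x$ within $[-M,M]$. We claim that the result lies in $\mathcal G$. Both $Z$ and the operators in \eqref{gap} change by $O(\lambda^{1/4})$ in norm. Thus $\|Z\|\le c_0$, and $\|(D-s+\lambda V_\Lambda)^{-1}\|\le C|\ln\lambda|/\eps$ at each grid point $s$. The grid has spacing $\lambda\eps$, so $D+\lambda V_\Lambda$ has no spectrum in $[-\eps/2,\eps/2]$. Since also $\lambda M\le c_0\eps'$, the claim follows.

Consequently, if $\omega\notin\mathcal G$ and $|\omega_x|\le M$, then $\Pb(\mathcal G_0\mid\omega_y,\ y\ne x)=0$. The latter event is independent of $\omega_x$ and has probability at most $\Pb(\mathcal G_0^c)$. By the first bound in \eqref{wegner},
\[
\E\big[1_{\mathcal G^c}\|\Pi\delta_x\|^2\big]\le\frac{2\delta}\lambda\Big(\|\rho\|_\infty\Pb(\mathcal G_0^c)+\sup_{|t|>M}\rho(t)\Big)\le C\delta\qquad(x\in\Lambda).
\]

The operator $\E\Pi$ is a Fourier multiplier whose symbol is nonnegative and has mean $N_\lambda(I)$. Hence, in momentum space,
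\[
\E\|[H_0,1_\Lambda]\Pi\|_2^2\le CN_\lambda(I)\int_{[-\pi,\pi]^d}|k|^{2\alpha}|\widehat{1_\Lambda}(k)|^2dk\le CL^{-2\alpha}|\Lambda|N_\lambda(I)\le C\eps^4|\Lambda|N_\lambda(I).
\]
So the second term in \eqref{red} can be absorbed on the left. By Theorem \ref{thm:avg}(a) and Lemma \ref{lem:norms}(a), we conclude that for $\delta\le c_0\eps$,
\[
N_\lambda(I)\le C\sqrt\eps\,\delta/\lambda+C\delta\le C\delta .\qedhere
\]
\end{proof}

In $d=1$ the Laplacian is not dispersive inside its spectrum. There we combine Theorem \ref{thm:avg} with transfer matrices.

\begin{proposition}\label{prop:1d}
Let $d=1$, $H_0=\Delta$ and $\E\omega_0^4<\infty$. For every $r>0$, \eqref{goal} holds with $\beta=1$, uniformly in $|E|\le2-r$.
\end{proposition}

\begin{proof}
As before, we may assume that $\E\omega_0=0$, that $\lambda$ is small, and that $\delta$ is small depending on $\lambda$. Write $E=2\cos k$. Let $n=\lfloor\vartheta\lambda^{-2}\rfloor$ with a small constant $\vartheta$, and let $\Lambda=\{1,\dots,n\}$. The vectors $u(x)=\Pi\delta_x$ satisfy
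\[
u(x+1)+u(x-1)-Eu(x)=-(\lambda\omega_x-B)u(x),\qquad B=(H_\lambda-E)\Pi,\quad\|B\|\le\delta .
\]
Define $A(x)=(A_+(x),A_-(x))$ by requiring $u(y)=A_+(x)e^{iky}+A_-(x)e^{-iky}$ for $y=x$ and $y=x+1$. Then
\[
A(x)=T_x(B)A(0),\qquad T_x(b)=\big(1+(\lambda\omega_x-b)N_x\big)\cdots\big(1+(\lambda\omega_1-b)N_1\big).
\]
Here the $N_x$ are deterministic $2\times2$ matrices with $N_x^2=0$ and $\|N_x\|\le C$. Put
\[
Y=\sup_{|b|\le\delta}\max_{x\in\Lambda}\|T_x(b)-1\|+\Big|\frac1n\sum_{x\in\Lambda}h(\omega_x)-\bar h\Big|+\Big|\frac1n\sum_{x\in\Lambda}h(\omega_x)e^{2ikx}\Big| .
\]

The sequence $T_x(0)-1=\sum_{y\le x}\lambda\omega_yN_yT_{y-1}(0)$ is a martingale. By Burkholder's inequality, the $L^4$ norm $m$ of $\max_x\|T_x(0)-1\|$ satisfies $m\le C\sqrt\vartheta(1+m)$, so $m\le C\sqrt\vartheta$. The last two terms of $Y$ have $L^4$ norm $O(n^{-1/2})$. By dominated convergence as $\delta\to0$, we therefore have $\E Y^4\le C\vartheta^2$ for small $\lambda$ and $\delta$.

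Since $\det T_n(b)=1$, the spectral theorem for $B$ gives $\|A(0)\|\le(1+Y)\|A(n)\|$. It also gives
\[
\Big\|\frac1n\sum_{x\in\Lambda}h(\omega_x)e^{\mp ikx}u(x)-\bar hA_\pm(0)\Big\|\le CY\|A(0)\|\le CY(1+Y)\|A(n)\| .
\]
Let $\mathcal D=\operatorname{ess\,sup}\E[\|A(0)\|^2\mid\omega_x,\ x\le0]$, which is finite because $\|u(x)\|\le1$. By stationarity, $\E[\|A(n)\|^2\mid\omega_x,\ x\le n]\le\mathcal D$, and $Y$ depends only on $\omega_1,\dots,\omega_n$. We apply Theorem \ref{thm:avg}(a) to the scalars $w_x=e^{\mp ikx}/n$, for which $\Theta=n^{-3/2}$. This yields
\[
\mathcal D\le\frac{C\delta}{\lambda\sqrt n}+C\vartheta\,\mathcal D .
\]
For small $\vartheta$ we obtain $N_\lambda(I)\le2\mathcal D\le C\delta$.
\end{proof}

\begin{theorem}\label{thm:anderson}
Let $H_0=\Delta$ and assume \eqref{decay}. Put $\Sigma_1=\{\pm2\}$, $\Sigma_2=\{0,\pm4\}$ and $\Sigma_d=\emptyset$ for $d\ge3$. For every $r>0$ there is a constant $C$ such that
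\[
N_\lambda([E-\delta,E+\delta])\le C\delta\qquad\text{for all }\lambda,\delta\ge0\text{ and all $E$ with }\dist(E,\Sigma_d)\ge r .
\]
In particular, for $d\ge3$ the density of states is bounded uniformly in energy and disorder.
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:lip}, Lemma \ref{lem:disp} and Proposition \ref{prop:1d}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\begin{theorem}\label{thm:counter}
\begin{enumerate}
\item[(a)] For every $q\ge2$ there are $H_0$, $E$ and $\rho$ as in Theorem \ref{thm:holder} for which \eqref{goal} fails for all $\beta>q/(q+1)$.
\item[(b)] There is an $H_0$ with regular point $0$ that has the following property. For every compactly supported $\rho$ with mean zero there are $\lambda_j,\delta_j\to0$ with
\[
N_{\lambda_j}([-\delta_j,\delta_j])\ge c\,\delta_j\sqrt{|\ln\delta_j|}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
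(a) Take $H_0=0$ and $E=1$. Let $\rho=1$ on the intervals $|t\mp2^j|\le j^{-2}2^{-qj}$, $j\ge2$, and spread the remaining mass uniformly over $[-1,1]$. Then $\E|\omega_0|^q<\infty$. For $\lambda=2^{-j}$ and $\delta=j^{-2}2^{-(q+1)j}$ we have $N_\lambda(I)=2j^{-2}2^{-qj}$.

(b) We place a flat band near $0$, which the second order energy shift moves onto $0$. Let $a_j=2^{-10^j}$ and $\ee(k)=f(|k_1|)$ for $|k_1|\le\pi$, where
\[
f=a_j\ \text{ on }[a_j,2a_j],\qquad f=a_j^{1/5}\ \text{ on }(2a_j,a_j^{1/5})\qquad(j\ge1),
\]
and $f(t)=t$ elsewhere. Since $f(t)\ge t/2$, the energy $0$ is regular.

Fix a large $j$ and write $a=a_j$. Put $P=1_{[0,a]}(H_0)$, $R=H_0^{-1}(1-P)$ and $\phi=1_{\{a\}}(H_0)\delta_0$. Then $\av P=2a/\pi$, $\|\phi\|^2=a/\pi$ and $\|R\|\le a^{-1/5}$. Also $\av R$ is comparable to $|\ln a|$, because $f(t)=t$ on $[a^{1/5},a^{1/10})$. Let $\varsigma^2=\E\omega_0^2$ and choose $\lambda$ by $\lambda^2\varsigma^2\av R=a$. With
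\[
\eta=VRV\phi-\varsigma^2\av R\phi,\qquad\psi=\phi-\lambda RV\phi+\lambda^2R\eta,
\]
we compute
\[
H_\lambda\psi=\lambda PV\phi-\lambda^2P\eta+\lambda^3VR\eta .
\]
We have $\E\|PV\phi\|^2=\varsigma^2\av P\|\phi\|^2$. The variables $\omega_x\omega_y-\varsigma^21_{x=y}$ are orthogonal for distinct unordered pairs, so $\E\|P\eta\|^2\le C\av P\av{R^2}\|\phi\|^2$. Since $V$ is bounded and $\lambda^2\le a$,
\[
\E\|H_\lambda\psi\|^2\le C(\lambda^2a+\lambda^4a^{3/5}+\lambda^6a^{-4/5})\|\phi\|^2\le C\lambda^2a\|\phi\|^2,\qquad\|\psi-\phi\|\le C\lambda a^{-1/5}\|\phi\| .
\]
Take $E=0$ and $\delta=K\lambda\sqrt a$ with a large constant $K$. Then
\[
\E\|(1-\Pi)\phi\|^2\le2\E\|\psi-\phi\|^2+2\delta^{-2}\E\|H_\lambda\psi\|^2\le\tfrac12\|\phi\|^2 .
\]
Since $\E\Pi$ commutes with $H_0$, we get $N_\lambda(I)\ge\E\|\Pi\phi\|^2\ge a/(2\pi)$. As $\delta$ is comparable to $a|\ln a|^{-1/2}$, the claim follows.
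\end{proof}

\section{Spectral Averaging Bounds}\label{sec:avg}

In this section we prove Theorem \ref{thm:avg}. Let $\mathcal K$ be the span of the $w_x$. We condition on the set $S=\{x\in\Lambda:\omega_x\in F\}$ and on all $\omega_x$ with $x\notin S$. The remaining variables $g=(g_x)_{x\in S}$ are independent with density $\rho_F$, and $H_\lambda$ becomes
\[
H(g)=H_\circ+\lambda\sum_{x\in S}g_x\delta_x\delta_x^*
\]
with a fixed selfadjoint operator $H_\circ$. Let $\mathbf H$ be multiplication by $H(g)\otimes1$ on $L^2(\R^S,dg;\ell^2(\Z^d)\otimes\mathcal K)$. Let $B_x$ be convolution with $\zeta$ in the variable $g_x$. Define
\[
\Omega(g)=\prod_{x\in S}\sqrt{\rho_F(g_x)},\qquad\Phi\Xi=\sum_{x\in S}(B_x\Xi)\,\delta_x\otimes w_x\quad\text{for }\Xi\in L^2(\R^S).
\]
On $F^S$ we have $B_x\Omega=h(g_x)\Omega$. Hence the conditional expectation of the squared norm in $\mathcal A$ is at most $\|1_I(\mathbf H)\Phi\Omega\|^2$. It suffices to bound this quantity.

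A hat denotes the unitary Fourier transform in $g$, with dual variable $p$. We choose its sign so that $g_x$ becomes $-i\partial_x=-i\partial/\partial p_x$. Then $B_x$ becomes multiplication by $\hat\zeta(p_x)$.

\begin{lemma}\label{lem:kp}
Let $T$ be a Lipschitz map from $\R^S$ to the selfadjoint operators on $\mathcal K$ such that
\[
\partial_xT(p)\ge1_{|p_x|<1}\,w_xw_x^*\qquad\text{a.e., for all }x\in S .
\]
If $\hat\Xi$ vanishes outside $\{p:\|T(p)\|\le c\}$, then the spectral measure of $\Phi\Xi$ with respect to $\mathbf H$ has a density bounded by $2c|S|\|\Xi\|^2/\lambda$.
\end{lemma}

\begin{proof}
The conclusion is preserved under strong resolvent limits, so we may assume that $H_\circ$ is bounded. Let
\[
\chi_\pm(p)=\min\big\{1,\max\{0,\ c^{-1}\max\spec(\pm T(p))-1\}\big\}.
\]
In each variable, $\chi_+$ is nondecreasing and $\chi_-$ is nonincreasing. Put
\[
W=(1-\chi_+)(1-\chi_-)T+2c(\chi_+-\chi_-).
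\]
Then $W$ is Lipschitz, $\|W\|\le4c$, and almost everywhere
\[
\partial_xW=(1-\chi_+)(1-\chi_-)\partial_xT+\partial_x\chi_+\big(2c-(1-\chi_-)T\big)-\partial_x\chi_-\big(2c+(1-\chi_+)T\big).
\]
Since $\partial_x\chi_\pm=0$ unless $\pm T\le2c$, each of the three terms is nonnegative. Hence
\begin{equation}\label{mono}
\partial_xW\ge1_{\mathcal T_x}w_xw_x^*,\qquad\mathcal T_x=\{p:\|T(p)\|\le c,\ |p_x|<1\}.
\end{equation}

Multiplication by $1\otimes W(p)$ commutes with $H_\circ$ and preserves the domain of $\mathbf H$. Let $\Psi$ lie in this domain, let $\Psi_t=e^{-it\mathbf H}\Psi$, and let $\hat\Psi_{t,x}(p)\in\mathcal K$ be the component of $\hat\Psi_t(p)$ at the site $x$. Then
\[
\frac d{dt}\langle\hat\Psi_t,W\hat\Psi_t\rangle=\lambda\sum_{x\in S}\int\langle\hat\Psi_{t,x},\partial_xW\,\hat\Psi_{t,x}\rangle\,dp\ge\lambda\sum_{x\in S}\int_{\mathcal T_x}|\langle w_x,\hat\Psi_{t,x}\rangle|^2dp .
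\]
The function $\hat\zeta(p_x)\hat\Xi$ vanishes outside $\mathcal T_x$ and has norm at most $\|\Xi\|$. So the Cauchy--Schwarz inequality and integration over $t$ give
\[
\int_\R|\langle\Phi\Xi,\Psi_t\rangle|^2dt\le\beta_0\|\Psi\|^2,\qquad\beta_0=8c|S|\|\Xi\|^2/\lambda .
\]

We conclude as in \cite{Kat}. Let $\mu$ be the spectral measure of $\Phi\Xi$, let $J$ be a bounded interval, and take $\Psi=1_J(\mathbf H)\Phi\Xi$. By Plancherel's theorem, $\mu$ has a density $\mu'$ on $J$ with $2\pi\int_J(\mu')^2\le\beta_0\mu(J)$. Since $\mu(J)^2\le|J|\int_J(\mu')^2$, we obtain $\mu(J)\le\beta_0|J|/2\pi$.
\end{proof}

From now on let
\[
\theta(t)=\max(-1,\min(1,t)),\qquad T(p)=\sum_{x\in S}\theta(p_x)w_xw_x^* .
\]
We write $\mathbb E$ for the expectation with respect to $|\hat\Omega(p)|^2dp$. This is a product of even probability measures. So the variables $\theta(p_x)\in[-1,1]$ are independent and centered.

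\begin{proof}[Proof of Theorem \ref{thm:avg}(a)]
The function $\|T\|^2$ is convex in each $\theta(p_x)$, so $\mathbb E\|T\|^2\le\Theta^2$. Write $\Omega=\sum_{j\ge0}\Omega_j$, where $\hat\Omega_0$ is the restriction of $\hat\Omega$ to $\{\|T\|\le\Theta\}$ and $\hat\Omega_j$, $j\geq1$, is its restriction to $\{2^{j-1}\Theta<\|T\|\le2^j\Theta\}$. By Chebyshev's inequality, $\|\Omega_j\|^2\le4^{1-j}$. Lemma \ref{lem:kp} gives
\[
\|1_I(\mathbf H)\Phi\Omega\|\le\sum_{j\ge0}\big(2^{j+1}\Theta|S|\,4^{1-j}|I|/\lambda\big)^{1/2}\le C\big(|\Lambda|\Theta\delta/\lambda\big)^{1/2}.\qedhere
\]
\end{proof}

For part (b) we truncate the spectrum of $T$ and restore monotonicity by adding a scalar function $f$. We then localize $\Omega$ in the value of $f$ and show that this costs little.

\begin{proof}[Proof of Theorem \ref{thm:avg}(b)]
\emph{Step 1: Truncation.} Let $\eta=e^{-c^2/12\nu}$. Choose an odd $C^2$ function $\varphi$ that is convex on $[0,\infty)$, vanishes on $[0,c]$, and has $\varphi'=1$ on $[2c,\infty)$. Then $|t-\varphi(t)|\le2c$. Put
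\[
b_x=\langle w_x,\varphi'(T)w_x\rangle\in[0,1],\qquad f(p)=\eta\sum_{x\in S}\theta(p_x)+\eta^{-1}\tr\varphi(T(p)).
\]
In an eigenbasis of $T$, the entries of $\partial_x\varphi(T)$ are those of $\theta'(p_x)w_xw_x^*$ multiplied by divided differences of $\varphi$. The square of the divided difference at $s,t$ is at most $\varphi'(s)+\varphi'(t)$. Taking the Hilbert--Schmidt norm, we find
\[
\|\partial_x\varphi(T)\|\le\theta'(p_x)\sqrt{2b_x}\le\theta'(p_x)(\eta+\eta^{-1}b_x)=\partial_xf .
\]
Therefore $T-\varphi(T)+f-u$ satisfies the hypothesis of Lemma \ref{lem:kp} for every $u\in\R$. Its norm is at most $3c$ where $|f-u|\le c$.

Let $O=\delta\,\Phi^*\operatorname{Im}(\mathbf H-E-i\delta)^{-1}\Phi$, so that $\|1_I(\mathbf H)\Phi\Omega\|^2\le2\langle\Omega,O\Omega\rangle$. Fix $\chi\in C_c^\infty(-1,1)$ with $\int|\chi|^2=1$, and define $\Omega_u$ and $\Omega^s$ by
\[
\hat\Omega_u=c^{-1/2}\chi\big((f-u)/c\big)\hat\Omega,\qquad\hat\Omega^s=e^{isf/c}\hat\Omega .
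\]
We have $\int\|\Omega_u\|^2du=1$. Plancherel's theorem in $u$ and Lemma \ref{lem:kp} give
\begin{equation}\label{smeared}
\int w(s)\langle\Omega^s,O\Omega^s\rangle\,ds=\int\langle\Omega_u,O\Omega_u\rangle\,du\le Cc|\Lambda|\delta/\lambda .
\end{equation}
Here $w$ is the squared modulus of the Fourier transform of $\chi$, a rapidly decaying probability density. It remains to compare $\Omega^s$ with $\Omega$.

\emph{Step 2: $\Omega^s$ is close to $\Omega$ at most sites.} Let $\pi_j$ be the projection onto $\sqrt{\rho_F}$ in the $j$-th tensor factor of $L^2(\R^S)$, and let $\Var_j$ be the variance in $p_j$. Then
\[
\|(1-\pi_j)\Omega^s\|^2=\mathbb E\Var_j(e^{isf/c})\le s^2c^{-2}\,\mathbb E\Var_jf .
\]
Write $\varphi$ as the difference of its positive and negative parts $\varphi_\pm$, which are convex. Each $v=\tr\varphi_\pm(T)$ is convex in $\theta(p_j)$, with derivative of modulus at most $b_j$. If $v'$ is obtained by resampling $p_j$, then $\mathbb E\Var_jv=\mathbb E(v-v')_+^2\le4\mathbb Eb_j$. By \eqref{bern} with $\sigma^2,R\le\nu$,
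\[
\sum_j\mathbb Eb_j\le\mathbb E\tr\varphi'(T)\le2|\Lambda|e^{-c^2/3\nu}=2\eta^4|\Lambda| .
\]
Hence $\sum_j\mathbb E\Var_jf\le C\eta^2|\Lambda|$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{close}
\sum_{j\in S}\|(1-\pi_j)\Omega^s\|\le C|s|c^{-1}\eta|\Lambda| .
\end{equation}

\emph{Step 3: Each site has a bounded effect on $O$.} With $G=(H(g)-E-i\delta)^{-1}$ we have
\[
O=\delta\operatorname{Im}\sum_{x,y\in S}\langle w_x,w_y\rangle B_xG_{xy}B_y .
\]
The function $G_{xy}-G_{xj}G_{jy}/G_{jj}$ does not depend on $g_j$, and it vanishes if $x=j$ or $y=j$. Substituting it for $G_{xy}$ gives an operator $O_j$ that acts trivially on the $j$-th factor. We claim that
\begin{equation}\label{lipO}
\|O-O_j\|\le C\delta^{-4}.
\end{equation}
The matrix $(\langle w_x,w_y\rangle)$ has norm at most one. By the Cauchy--Schwarz inequality it therefore suffices to show
\begin{equation}\label{rowbound}
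\sum_{y\in S}\int\frac{|G_{jy}|^2}{|G_{jj}|}\,|B_y\Xi|^2dg\le C\delta^{-5}\|\Xi\|^2,
\end{equation}
together with the same bound for $G_{yj}$, which has the same proof. Let $g'=g+te_y$ and $\tau=1+|t|/\delta$. The resolvent identity gives
\[
|G_{jy}(g')|\le\tau|G_{jy}(g)|,\qquad|G_{jj}(g')|\ge\delta\|G(g')\delta_j\|^2\ge\delta\tau^{-2}\|G(g)\delta_j\|^2 .
\]
Since $G$ is normal, $\sum_y|G_{jy}(g)|^2\le\|G(g)\delta_j\|^2$. Thus the sum over $y$ of $|G_{jy}|^2/|G_{jj}|$, evaluated at $g+te_y$, is at most $\tau^4/\delta$. Now \eqref{rowbound} follows from Jensen's inequality $|B_y\Xi(g)|^2\le\int\zeta(t)|\Xi(g-te_y)|^2dt$ and a change of variables.

\emph{Step 4: Comparison.} We use a telescoping argument of the kind known from the quantum Wasserstein distance \cite{DMTL}. For an operator $A$, let $\mathcal E_jA$ be the operator acting trivially on the $j$-th factor with $\pi_jA\pi_j=(\mathcal E_jA)\pi_j$. The maps $\mathcal E_j$ are commuting contractions. Numbering the sites of $S$, we have
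\[
O-\langle\Omega,O\Omega\rangle=\sum_jD_j,\qquad D_j=\mathcal E_1\cdots\mathcal E_{j-1}(O-\mathcal E_jO).
\]
Here $\pi_jD_j\pi_j=0$ and $\|D_j\|\le2\|O-O_j\|$. By \eqref{close} and \eqref{lipO},
\[
|\langle\Omega^s,O\Omega^s\rangle-\langle\Omega,O\Omega\rangle|\le2\sum_j\|D_j\|\,\|(1-\pi_j)\Omega^s\|\le C|s|\delta^{-4}c^{-1}\eta|\Lambda| .
\]
Inserting this into \eqref{smeared} completes the proof.
\end{proof}

\appendix

\section{Random Matrix Bounds}\label{app:rm}

Let $Z_x$ be independent centered selfadjoint $N\times N$ matrices with $\|Z_x\|\le R$ and $\|\sum_x\E Z_x^2\|\le\sigma^2$. The matrix Bernstein inequality \cite[Theorem 6.1]{Tro} is proved by bounding $\E\tr\exp(s\sum_xZ_x)$. It therefore holds in the form
\begin{equation}\label{bern}
\E\,\#\Big\{\text{eigenvalues of }\sum_xZ_x\text{ outside }[-u,u]\Big\}\le2N\exp\Big(-\frac{u^2}{2\sigma^2+Ru}\Big).
\end{equation}
We mostly apply it to $Z_x=\xi_x(b\delta_x)(b\delta_x)^*$, $x\in\Lambda$, where $b$ is a real function of $H_0$ and the $\xi_x$ are identically distributed with $|\xi_x|\le M$. In that case one may take $N=|\Lambda|$, $R=M\av{b^2}$ and $\sigma^2=\E\xi_0^2\,\av{b^2}\|b\|^2$.

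Now let $X=X_0+\sum_x\xi_xX_x$ with selfadjoint $N\times N$ matrices $X_0,X_x$, $N\geq 2$. The $\xi_x$ are independent and centered, with variance one and $|\xi_x|\le M$. Let $X_G$ be the same sum with standard Gaussians $\xi_x$. Let $X_{\rm free}=X_0\otimes1+\sum_xX_x\otimes(l_x+l_x^*)$, where the $l_x$ are the creation operators on the full Fock space, so that $l_x^*l_y=1_{x=y}$. Suppose $\sigma^2\geq\|\sum_xX_x^2\|$ and $R\ge M\max_x\|X_x\|$. Let $v^2$ be the norm of the covariance matrix of the entries of $X$, and let
\[
\sigma_*^2=\sup_{\|\phi\|=\|\psi\|=1}\sum_x|\langle\phi,X_x\psi\rangle|^2\le\min(\sigma^2,v^2).
\]
We have $\|X_{\rm free}-X_0\otimes 1\|\le2\sigma$. We use the following results, valid for $t\ge0$ with a universal constant $C$.
\begin{enumerate}
\item[(R1)] \cite[Theorem 2.6]{BvH} Outside an event of probability $Ne^{-t}$, the Hausdorff distance between $\spec X$ and $\spec X_G$ is at most $C(\sigma_*t^{1/2}+R^{1/3}\sigma^{2/3}t^{2/3}+Rt)$.
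\item[(R2)] \cite[Theorem 2.10]{BBvH} Outside an event of probability $e^{-t}$, every point of $\spec X_G$ is within $C(\sqrt{v\sigma}(\ln N)^{3/4}+\sigma_*t^{1/2})$ of $\spec X_{\rm free}$.
\item[(R3)] \cite[Theorem 4.1]{Tro} Outside an event of probability $2Ne^{-t}$, $\|X_G-X_0\|\le\sigma\sqrt{2t}$.
\end{enumerate}
The parameter $v$ is not small in our applications. We get around this by splitting off the directions of large variance.

\begin{lemma}\label{lem:free}
Let $X_x=u_xu_x^*$ and $\Gamma_{xy}=\langle u_x,u_y\rangle$. Put
\[
\sigma^2=\|\Gamma\|\max_x\Gamma_{xx},\qquad R=M\max_x\Gamma_{xx},\qquad\tau^4=\|\Gamma\|\max_x\sum_y|\Gamma_{xy}|^3 .
\]
Let $t\ge\ln(2N)$. With probability at least $1-4Ne^{-t}$, every point of $\spec X$ is within
\[
Ct\big(\tau+\sqrt{\sigma\tau}+R+R^{1/3}\sigma^{2/3}\big)
\]
of $\spec X_{\rm free}$.
\end{lemma}

\begin{proof}
The real matrix $\tr X_xX_y=|\Gamma_{xy}|^2$ has an orthonormal eigenbasis $e_j$ with eigenvalues $f_j\ge0$. Put $Y_j=\sum_xe_j(x)X_x$, so that $\tr Y_iY_j=f_j1_{i=j}$. By orthogonal invariance, $X_G$ and $X_{\rm free}$ may be formed with the $Y_j$ in place of the $X_x$. The Schur test gives
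\[
\Big\|\sum_jf_jY_j^2\Big\|=\Big\|\sum_{x,y}|\Gamma_{xy}|^2\Gamma_{xy}\,u_xu_y^*\Big\|\le\tau^4 .
\]
So the part of the series with $f_j>\tau^2$ satisfies $\|\sum Y_j^2\|\le\tau^2$, while the remaining part has $v\le\tau$. In particular, $\sigma_*^2\le2\tau^2$ for the whole series.

We pass from $X$ to $X_G$ by (R1) and remove the first part by (R3). We then pass to the free model of the remainder by (R2). Finally we add back the free model of the first part, whose norm is at most $2\tau$.
\end{proof}

\section{Integral Bounds}

\begin{lemma}\label{lem:disp}
Let $r>0$. The Laplacian is dispersive on $\R$ if $d\ge3$, on $\{E:\dist(E,\Sigma_2)>r\}$ if $d=2$, and on $\{|E|>2+r\}$ if $d=1$.
\end{lemma}

\begin{proof}
Let $d\ge3$. The kernel of $e^{-it\Delta}$ is $\prod_ij_{x_i}(t)$, where
\[
j_n(t)=\frac1{2\pi}\int_{-\pi}^\pi e^{ink-2it\cos k}dk .
\]
The function $j_n$ is the Fourier transform of a function on $(-2,2)$ bounded by $\pi^{-1}(4-E^2)^{-1/2}$, which lies in $L^{5/3}$. By the Hausdorff--Young inequality, $\|j_n\|_{L^{5/2}}\le C$. Also $|j_n(t)|=|J_n(2t)|\le C(1+|n|)^{-1/3}$ by \cite{Lan}. Hence $\|j_n\|_{L^3}\le C(1+|n|)^{-1/18}$. Apply H\"older's inequality to three factors, one of them belonging to the largest coordinate of $x$, and bound the other factors by one. This gives
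\[
\int_\R|e^{-it\Delta}(x)|\,dt\le C(1+|x|)^{-1/18},
\]
which implies (i) and (ii) of Definition \ref{def:disp}.

At a positive distance from the spectrum, both conditions are trivial. It remains to consider $d=2$ and $0<|E|<4$. There the level curves of $\ee$ are smooth, and their curvature is a nonzero multiple of
\[
\cos k_1\sin^2k_2+\cos k_2\sin^2k_1=\tfrac12E\,(1-\cos k_1\cos k_2)\ne0 .
\]
The coarea formula and stationary phase give (ii) with $\kappa=1/2$, uniformly on compact sets of such energies. The density of $N_0$ is smooth at these energies, which gives (i).
\end{proof}

\end{document}
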